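\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\q}{\mathfrak q}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title{Zeta functions do not detect the parity of class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit two number fields with equal zeta functions, and in fact with
isomorphic adele rings, and prove by hand that one has even class number
and the other has odd class number.
\end{abstract}

\maketitle

\section*{Introduction}

From the zeta function of a number field one can recover its signature, its
discriminant and its number of roots of unity \cite{P1}. The residue at
$s=1$ then gives the class number multiplied by the regulator. De Smit and
Perlis \cite{SP} showed that the class number alone cannot be recovered.
This note gives a simpler proof of their result, in the following form.

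\begin{theorem}
Put $\lambda=\sqrt{2+\sqrt2}$. The number fields
\[
K=\Q\Bigl(\lambda,\sqrt[4]{\lambda(4\lambda-3)^2}\Bigr)
\quad\text{and}\quad
K'=\Q\Bigl(\lambda,\sqrt[4]{\lambda(4\lambda+3)^2}\Bigr)
\]
have the same zeta function. The class number of $K$ is even, and that of
$K'$ is odd.
\end{theorem}

Fields that share a zeta function are called \emph{arithmetically
equivalent}. The pair in \cite{SP} is $\Q(\sqrt[8]{-15})$,
$\Q(\sqrt[8]{-240})$. The argument there starts from units found by
computer. It evaluates their regulators numerically and identifies the
quotient exactly by means of a universal lower bound for regulators and the
analytic class number formula. It then checks that a unit index is odd.
Further examples, and bounds for the quotient of the class numbers, are
given in \cite{BS1,BS2,S1,S2}. As far as we know, the published examples
all come from machine computations of units or class groups.

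With a pair whose class numbers differ in parity, regulators and analysis
can be avoided altogether. The zeta functions agree because the fields are
isomorphic over every $\Q_p$. The field $K$ has a visible unramified
quadratic extension. The class number of $K'$ is odd because of the signs
of a few units and two quadratic non-residues modulo $17$.

Beyond basic algebraic number theory we use two classical facts. First, by
class field theory, a number field has even class number if it has a
quadratic extension that is unramified at all places, finite and infinite.
Second, let $L/M$ be a quadratic extension of number fields in which $t$
places of $M$, finite or infinite, ramify. Let $E_M$ be the unit group and
$h_M$ the class number of $M$. By Chevalley's formula (\cite{C}; see
\cite[Theorem~1]{L}), the number of ideal classes of $L$ fixed by
$\operatorname{Gal}(L/M)$ is
\begin{equation}\label{chev}
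\frac{2^{t-1}\,h_M}{[E_M:E_M\cap N_{L/M}L^*]}.
\end{equation}

\section*{The example}

Put $\theta=\sqrt\lambda$ and consider the tower
\[
\Q\ \subset\ \Q(\sqrt2)\ \subset\ k=\Q(\lambda)\ \subset\ F=\Q(\theta).
\]
The field $k$ is the real subfield of $\Q(\zeta_{16})$, so it is totally
real and Galois over $\Q$. Since $\theta$ is a root of the Eisenstein
polynomial $X^8-4X^4+2$, each step is quadratic, and $2$ is totally
ramified in $F$, with prime divisor $(\theta)$. No odd prime ramifies,
because each step adjoins the square root of a divisor of $2$. The identity
\[
(1-\theta)(1+\theta)(1+\lambda)=-1-\sqrt2
\]
shows that the three factors on the left are units. Each of $\lambda$ and
$\theta$ has exactly two negative real conjugates. As
$2-\sqrt2<1<2+\sqrt2$, one of the two is smaller than $-1$ and the other is
larger.

Put $d=4\lambda-3$ and $d'=4\lambda+3$, so that $dd'=23+16\sqrt2$. Both
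have norm $23^2-2\cdot16^2=17$ from $k$ to $\Q$, so each generates a prime
of $k$ with residue field $\F_{17}$. Both are positive at every real place
of $F$, since there $d'=4\theta^2+3>0$ and $dd'=23\pm16\sqrt2>0$.

With $a=\lambda d^2$ and $a'=\lambda d'^2$, the fields of the theorem are
\[
K=k(\sqrt[4]{a})=F(\sqrt{d\theta}),\qquad
K'=k(\sqrt[4]{a'})=F(\sqrt{d'\theta}).
\]
They have degree $4$ over $k$, as $X^4-a$ and $X^4-a'$ are Eisenstein at
$(\lambda)$.

\section*{Proof of the theorem}

\emph{The zeta functions are equal.}
The Euler factor of $\zeta_K$ at a prime $p$ depends only on the
$\Q_p$-algebra $K\otimes\Q_p$. It is therefore enough to prove that
\begin{equation}\label{local}
K\otimes\Q_p\cong K'\otimes\Q_p\qquad\text{for every prime }p.
\end{equation}
Let $A=k\otimes\Q_p$. Since $k$ is Galois over $\Q$, this is a product of
mutually isomorphic local fields. The automorphism $\lambda\mapsto-\lambda$
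of $k$ sends $a'$ to $-a$, so as $\Q_p$-algebras
\begin{align*}
K\otimes\Q_p&\cong A[X]/(X^4-a),\\
K'\otimes\Q_p&\cong A[X]/(X^4-a')\cong A[X]/(X^4+a).
\end{align*}
By rescaling $X$, we obtain \eqref{local} as soon as $-1$ or
$a/a'=(d/d')^2$ is a fourth power in $A$. There are three cases.

If $p=2$, then $-d/d'=1-8\lambda/d'$ is congruent to $1$ modulo $8$, so it
is a square in $A$. Hence $(d/d')^2$ is a fourth power.

If $p$ is odd and $-1=i^2$ with $i\in A$, then
$-1=\bigl((1+i)/\sqrt2\bigr)^4$.

Otherwise $p$ is odd and $-1$ is a non-square in the residue field of each
factor of $A$. Then $p\ne17$, so $d/d'$ is a unit at all primes over $p$.
In each factor one of $\pm d/d'$ is therefore a square, and again
$(d/d')^2$ is a fourth power.

\medskip
\emph{The class number of $K$ is even.}
Neither $\theta$ nor $d$ is a square in $F$, since each has valuation $1$
at some prime. Hence $K(\sqrt\theta)=K(\sqrt d)$ is a quadratic extension
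of $K=F(\sqrt{d\theta})$. It is unramified at the odd primes because
$\theta$ divides $2$, at the primes over $2$ because $d\equiv1\bmod4$, and
at the real places because $d$ is positive there. So $h_K$ is even.

\medskip
\emph{The class number of $K'$ is odd.}
The size of a finite set has the same parity as the number of fixed points
of any involution on it. The index in \eqref{chev} is a power of $2$, since
squares are norms. Chevalley's formula thus gives the following criterion
for a quadratic extension $L/M$ with $t\ge1$ ramified places.
\begin{quote}
If $h_M$ is odd and $M$ has $t-1$ units of which no non-empty subproduct is
a norm from $L$, then $h_L$ is odd.
\end{quote}
We apply it to the four steps from $\Q$ to $K'$, using that a norm is
positive at every ramified real place.

In $\Q(\sqrt2)/\Q$ and in $k/\Q(\sqrt2)$ only the prime over $2$ ramifies.
So $t=1$ both times, and $h_k$ is odd.

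In $F/k$ the ramified places are $(\lambda)$ and the two real places where
$\lambda<0$, so $t=3$. At these two real places the units $-1$ and
$1+\lambda$ have signs $(-,-)$ and $(-,+)$. Neither they nor their product
is a norm, and $h_F$ is odd.

For $K'/F$, recall that the non-zero squares modulo $17$ are
$\pm1,\pm2,\pm4,\pm8$. Modulo $d'=4\lambda+3$ we have
\[
\lambda\equiv-5\qquad\text{and}\qquad 1-\lambda\equiv6,
\]
and both are non-squares. By the first congruence, $d'$ generates a prime
$\q$ of $F$, with residue field $\F_{17^2}$. By the second, $1-\theta$ is
not a square modulo $\q$, because its norm to $\F_{17}$ is $1-\lambda$.

The places that ramify in $K'=F(\sqrt{d'\theta})$ are thus $(\theta)$, $\q$
and the two real places where $\theta<0$, so $t=4$. At these two real
places the units $-1$, $1+\theta$ and $1-\theta$ have signs $(-,-)$,
$(-,+)$ and $(+,+)$. The only non-empty subproduct that could be a norm is
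therefore $1-\theta$ itself. Suppose that
\[
1-\theta=x^2-d'\theta y^2\qquad\text{with }x,y\in F.
\]
At $\q$ the first term on the right is zero or has even valuation, and the
second is zero or has odd valuation. Their difference is a unit, so the
second term has positive valuation. Then $1-\theta\equiv x^2\bmod\q$, a
contradiction. Hence $h_{K'}$ is odd, and the proof is complete.\qed

\medskip
\emph{Remark.}
Taking $\lambda=\sqrt2$ instead gives an example of degree $8$, the degree
used in \cite{SP}. The fields $K$ and $K'$ are then defined by
$X^8+96X^4-1058$ and $X^8-96X^4-1058$. Now $dd'=23$, and the argument above
gives \eqref{local} for all $p\ne23$. This is enough, since two number
fields that satisfy \eqref{local} for all but finitely many $p$ have the
same zeta function \cite[Theorem~1]{P1}. The proof that $h_K$ is even is
unchanged. For $F/k$ we have $t=2$ and use the unit $-1$. Modulo $d'$ the
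residues $\lambda\equiv5$ and $1-\lambda\equiv-4$ are non-squares in
$\F_{23}$. So for $K'/F$ we have $t=3$, and the units $-1$ and $1-\theta$
show that $h_{K'}$ is odd.

\section*{Adele rings}

De Smit and Perlis use a second pair, $\Q(\sqrt[8]{-33})$ and
$\Q(\sqrt[8]{-528})$, to show that fields with isomorphic adele rings can
have different class numbers. The fields of our theorem already have this
property. Indeed, \eqref{local} holds for them at every prime. It also
holds with $\mathbb R$ in place of $\Q_p$, because the square $a/a'$ is a
fourth power in $k\otimes\mathbb R=\mathbb R^4$. These isomorphisms are
linear maps between finite-dimensional spaces, hence homeomorphisms, and at
each prime $p$ they identify the integral closures of $\Z_p$. Their
restricted product is an isomorphism of topological rings
$\mathbb A_K\cong\mathbb A_{K'}$. So even the parity of the class number
cannot be read off from the adele ring.

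\section*{Acknowledgment}

The proof of \eqref{local} is modelled on the known treatment of
$\Q(\sqrt[8]{m})$ and $\Q(\sqrt[8]{16m})$, which rests on $16$ being an
eighth power in $\Q_p$ for odd $p$; for these fields see \cite{P2,SP}. The
unramified extension of $K$ is of the kind familiar from genus theory.
Carrying an odd class number up a tower by Chevalley's formula is also a
standard device; see for instance \cite{LOXZ}. The contribution of this
note is the choice of a pair of fields to which all three arguments apply.

\end{document}
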